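\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The stochastic NLS equation on a compact surface]
{A short proof of the stochastic Strichartz estimates and of global existence for the stochastic nonlinear Schr\"odinger equation on a compact surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

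\begin{abstract}
We give a short proof of the theorem of Brze\'zniak and Millet that the nonlinear Schr\"odinger equation on a compact surface, with a nonlinear Stratonovich noise, has a unique global solution in the energy space. Their stochastic Strichartz inequality is deduced from the homogeneous deterministic one by the conditional Jensen inequality, with no geometric condition on the target space. The equation is then regularized by the heat semigroup, and a single $L^2$ estimate gives both the convergence of the regularized solutions and uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

This note has two purposes. The main one is to give a short proof of the theorem of Brze\'zniak and Millet \cite[Theorem 8.12]{BM} on the equation
\begin{equation}\label{NLS}
i\,du+\Delta u\,dt=f(u)\,dt+g(u)\circ dW,\qquad u(0)=u_0\in H^1(M),
\end{equation}
where $M$ is a compact riemannian surface and $W$ is a real-valued noise. Their theorem says that \eqref{NLS} has a unique global solution, continuous in $H^1(M)$, when $f$ is a defocusing nonlinearity of any degree or a focusing one of degree less than three, and $g(u)=\tilde g(|u|^2)u$ has a bounded derivative. It is Theorem \ref{thm-main} below, where the hypotheses are somewhat weaker and uniqueness holds in a larger class. The other purpose is to show that the stochastic Strichartz inequality \cite[Theorem 3.10]{BM}, on which the result rests, can be proved in a few lines.

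We first recall the earlier proofs. The equation without noise was solved by Burq, G\'erard and Tzvetkov \cite{BGT}, and the equation on $\R^d$ with linear noise by de Bouard and Debussche \cite{dBD}. In \cite{BM} the stochastic Strichartz inequality comes from the Burkholder inequality in the Banach space $L^p(0,T;E)$, where $E$ has martingale type $2$. It is combined with Lipschitz estimates for Nemytski maps in fractional Sobolev spaces, a fixed point argument for a truncated equation, a blow-up criterion and an energy estimate, the last of which needs a further approximation. Brze\'zniak, Hornung and Weis \cite{BHW} found a second proof for linear noise, and Brze\'zniak, Ferrario and Zanella \cite{BFZ} extended it to include a nonlinear It\^o noise. This proof uses Galerkin approximations with spectral multipliers, tightness, the Skorokhod--Jakubowski theorem, martingale representation and the Yamada--Watanabe theorem, and it quotes the inequality of \cite{BM} for uniqueness. On $\R^d$, Sauerbrey and van Winden \cite{SvW} have recently combined the same inequality with Kato's fixed point method.

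Our proof needs no stochastic integration in Banach spaces, no local theory and no compactness. A stochastic convolution with a group $(U_t)$ has the form $U_tN(t)$, where $N$ is a martingale in a Hilbert space. At each time it is therefore a conditional expectation of the \emph{free} solution $U_tN(T)$, and Jensen's inequality transfers the deterministic estimate to it. We have not seen this argument elsewhere. We then smooth the coefficients of \eqref{NLS} so that the equation becomes Lipschitz and the usual It\^o formula applies to its energy. The smoothed solutions turn out to be Cauchy in probability.

The ideas in this second part have known sources. Smoothing a nonlinearity on both sides, so as to keep the Hamiltonian structure, goes back to Ginibre and Velo \cite{GV}; see also \cite[Section 3.3]{Caz}. For the noise it is done in \cite{BHW}, from which we also take the idea of deducing an $L^p_tL^\infty_x$ bound from the energy bound. For deterministic equations, Hayashi \cite{Hay} replaces compactness by a Cauchy estimate in $L^2$ that also gives uniqueness. The random exponential weight in that estimate is a device of Schmalfuss \cite{Sch}. The It\^o form of the equation and the use of the energy as a Lyapunov function are as in \cite{BM}.

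Section \ref{sec-Nem} contains the assumptions and the elementary bounds on the coefficients. The stochastic Strichartz inequality is proved in section \ref{sec-Str}. In section \ref{sec-reg} we solve the regularized equation and bound its energy, and in section \ref{sec-glob} we pass to the limit. The local results of \cite{BM} for more general coefficients are neither used nor reproved. Apart from the Sobolev inequalities below, we quote only the homogeneous estimate of \cite{BGT} and the basic It\^o theory in Hilbert spaces \cite[Chapters 4 and 7]{DPZ}: the It\^o formula, the Burkholder inequality, and the existence of continuous mild solutions when the coefficients are globally Lipschitz.

\smallskip
\textbf{Notation:} $M$ is a smooth compact two-dimensional riemannian manifold without boundary and $U_t=e^{it\Delta}$. Spaces of complex functions on $M$ are regarded as real spaces, $\langle u,v\rangle=\mathrm{Re}\int_M u\bar v$, and $|\cdot|_\rho$ is the norm of $L^\rho$. We put $H^{\theta,q}=(1-\Delta)^{-\theta/2}L^q$ and $H^s=H^{s,2}$, and $W^{\theta,q}$ is the Sobolev--Slobodetski space. For $2\le\rho,q<\infty$ and $0<s,\theta<1$ we shall use the standard facts (see e.g.\ \cite{Tri})
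\[
|u|_\rho^\rho\le C|u|_{H^1}^{\rho-2}|u|_2^2,\qquad W^{1,2/(2-s)}\subset H^s,\qquad H^{\theta,q}\subset W^{\theta,q},\qquad H^{\theta,q}\subset L^\infty\ \text{ if }\theta>2/q .
\]
The probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfies the usual conditions. Processes are progressively measurable; by expansion in eigenfunctions, it does not matter in which space $H^s$ this is understood. The constant $C$ may vary between occurrences.

\section{Nemytski operators}\label{sec-Nem}

The following three assumptions are in force throughout.

\begin{assumption}\label{ass-W}
$W$ is an $(\mathcal F_t)$-Wiener process with values in $X=W^{1,r}(M,\R)$ for some $r\in(2,\infty)$.
\end{assumption}

\begin{assumption}\label{ass-g}
$g(z)=\tilde g(|z|^2)z$, where $\tilde g$ is real and bounded, and $g$ is Lipschitz on $\mathbb C$.
\end{assumption}

\begin{assumption}\label{ass-f}
$f(z)=\tilde f(|z|^2)z$, where $\tilde f$ is real and continuous. The function $f$ is of real class $\mathcal C^1$ and $|f'(z)|\le C(1+|z|)^{\beta-1}$ for some $\beta\ge1$. With $F(z)=\frac12\int_0^{|z|^2}\tilde f$, so that $\nabla F=f$, one of the following holds.

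\noindent\textbf{Case 1.} $F(z)\ge c|z|^{\beta+1}-C$ for some $c>0$.

\noindent\textbf{Case 2.} $\beta<3$.
\end{assumption}

\begin{remark}
The hypotheses of \cite[Theorem 8.12]{BM} imply these. There $W$ takes values in $W^{1,2s_0}\cap W^{1-1/p,q}$ with $s_0>1$, and $\tilde g$ and $g'$ are bounded. The function $\tilde f$ is either a polynomial of degree $n$ with positive leading coefficient (Case 1, $\beta=2n+1$), or $\tilde f(x)=Cx^\sigma$ with $\sigma\ge\frac12$ (Case 1, $\beta=2\sigma+1$), or $\tilde f(x)=-Cx^\sigma$ with $\frac12\le\sigma<1$ (Case 2, $\beta=2\sigma+1$).
\end{remark}

Let $K\subset X$ be the reproducing kernel space of $W(1)$ and $(e_j)$ an orthonormal basis of $K$. Then $W=\sum_je_jW_j$ with independent Brownian motions $W_j$, and the series converges in $L^2(\Omega;X)$ at each time. Hence every bounded bilinear map $B$ from $X\times X$ to a Banach space satisfies
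\begin{equation}\label{trace}
\Big|\sum_jB(e_j,e_j)\Big|=\big|\E\, B(W(1),W(1))\big|\le C\sup_{|e|_X\le1}|B(e,e)| .
\end{equation}
Since $X\subset L^\infty$ is an algebra, it follows that $\mathfrak p=\sum_je_j^2\in X$. Double bars $\|\xi\|_H$ denote the Hilbert--Schmidt norm of an operator $\xi:K\to H$.

As in \cite{BM}, equation \eqref{NLS} means the It\^o equation
\begin{equation}\label{Ito}
du=[i\Delta u+b(u)]\,dt+G(u)\,dW,\qquad u(0)=u_0,
\end{equation}
where
\[
b(u)=-if(u)+\tfrac12\,\mathfrak p\, m(u),\qquad m(z)=-\tilde g(|z|^2)^2z,\qquad G(u)e=-ig(u)e .
\]
Because $\tilde f$, $\tilde g$ and $e\in X$ are real, for $u\in H^1$ we have
\begin{equation}\label{cancel}
\langle u,G(u)e\rangle=0,\qquad 2\langle u,b(u)\rangle=-\int_M\mathfrak p\,|g(u)|^2=-\|G(u)\|_{L^2}^2 .
\end{equation}

\begin{lemma}
Let $0<s<1$, $u,v\in H^1$ and $e\in X$. Then
\begin{align}
|g(u)e|_{H^1}+|m(u)e|_{H^1}&\le C|e|_X|u|_{H^1},\label{N1}\\
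|b(u)|_{H^s}+\|G(u)\|_{H^1}&\le C(1+|u|_{H^1})^\beta,\label{N2}\\
\|G(u)-G(v)\|_{L^2}&\le C|u-v|_2 .\label{N3}
\end{align}
If moreover $u,v\in L^\infty$ and $\lambda(u)=(1+|u|_\infty)^{\beta-1}$, then
\begin{equation}\label{N4}
|b(u)-b(v)|_2\le C\big(\lambda(u)+\lambda(v)\big)|u-v|_2,\qquad |b(u)|_{H^1}\le C\lambda(u)|u|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
The function $m$ is Lipschitz, since with $\kappa(z)=\tilde g(|z|^2)$,
\[
m(y)-m(z)=(\kappa(y)+\kappa(z))(g(z)-g(y))-\kappa(y)\kappa(z)(z-y).
\]
So for $\phi=g$ or $\phi=m$ we have $|\phi(u)e|\le C|u||e|$ and $|\nabla(\phi(u)e)|\le C(|\nabla u||e|+|u||\nabla e|)$ almost everywhere. This gives \eqref{N1}, because $X\subset L^\infty$ and $H^1\subset L^{2r/(r-2)}$. The bounds on $G$ follow from \eqref{N1}, the Lipschitz property of $g$ and \eqref{trace}. Next, almost everywhere,
\[
|f(u)|+|\nabla f(u)|\le C(1+|u|)^{\beta-1}(|u|+|\nabla u|).
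\]
The first factor on the right has $L^{2/(1-s)}$ norm at most $C(1+|u|_{H^1})^{\beta-1}$. H\"older's inequality therefore bounds $f(u)$ in $W^{1,2/(2-s)}\subset H^s$, which completes the proof of \eqref{N2}. Estimating the same factor in $L^\infty$ gives the second part of \eqref{N4}. The first part follows from the mean value theorem.
\end{proof}

\section{Stochastic Strichartz estimates}\label{sec-Str}

\subsection{The deterministic estimate}
A pair $p,q\in(2,\infty)$ is called admissible if $\frac2p+\frac2q=1$. By \cite[Theorem 1]{BGT}, for every admissible pair and every $T>0$ one has $\int_0^T|U_tv|_q^p\,dt\le C|v|_{H^{1/p}}^p$. Since $U_t$ commutes with the powers of $1-\Delta$, we get
\begin{equation}\label{BGT}
\int_0^T|U_tv|_{H^{s-1/p,q}}^p\,dt\le C|v|_{H^s}^p,\qquad v\in H^s,\quad s\ge 1/p .
\end{equation}

\subsection{The estimate for martingales}

\begin{theorem}\label{thm-Str}
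Let $(V_t)$ be a strongly continuous group on a separable Hilbert space $H$, and let $[\,\cdot\,]:H\to[0,\infty]$ be a lower semicontinuous seminorm. Suppose that for some $p\in[1,\infty)$ and $T>0$,
\begin{equation}\label{hom}
\int_0^T[V_tv]^p\,dt\le C_T|v|_H^p,\qquad v\in H.
\end{equation}
Then every continuous $H$-valued martingale $N$ satisfies
\[
\E\int_0^T[V_tN(t)]^p\,dt\le C_T\,\E|N(T)|_H^p .
\]
\end{theorem}

\begin{proof}
By the Hahn--Banach theorem and separability, $[\,\cdot\,]$ is the supremum of countably many continuous linear forms. For fixed $t\le T$ we have $V_tN(t)=\E(V_tN(T)\mid\mathcal F_t)$. Hence $[V_tN(t)]\le\E([V_tN(T)]\mid\mathcal F_t)$, and by Jensen's inequality
\[
\E[V_tN(t)]^p\le\E[V_tN(T)]^p .
\]
Integrate in $t$, use Tonelli's theorem, and apply \eqref{hom} to $v=N(T,\omega)$ for each $\omega$.
\end{proof}

\begin{remark}
Take $N(t)=\int_0^{t\wedge\tau}V_{-t'}\xi(t')\,dW(t')$, where $\tau\le T$ is a stopping time and $W$ is any cylindrical Wiener process. The Burkholder inequality in $H$ gives
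\[
\E\int_0^T\Big[\int_0^{t\wedge\tau}V_{t-t'}\xi(t')\,dW(t')\Big]^pdt\le c_p\,C_T\sup_{|t|\le T}|V_t|^p_{\mathcal L(H)}\;\E\Big(\int_0^\tau\|\xi\|_H^2\,dt\Big)^{p/2}.
\]
This contains \cite[Theorem 3.10]{BM}. Indeed, a space $E$ of martingale type $2$ is reflexive \cite{Pis}, so its norm, extended by $+\infty$ outside $E$, is lower semicontinuous on $H$. The $L^\infty$ norm is allowed as well. For instance one obtains the stochastic $L^4_tL^\infty_x$ estimate on $\R$, an endpoint left out in \cite{SvW} because the Burkholder inequality fails in $L^\infty$.
\end{remark}

\subsection{The Schr\"odinger group on $M$}
Let $\tau\le T$ be a stopping time. We write $du=(i\Delta u+a)\,dt+\xi\,dW$ on $[0,\tau]$ when, as an identity in $L^2$,
\begin{equation}\label{mild}
U_{-t}u(t)=u(0)+\int_0^tU_{-t'}a(t')\,dt'+\int_0^tU_{-t'}\xi(t')\,dW(t'),\qquad 0\le t\le\tau .
\end{equation}
This is the usual mild formulation. The It\^o formula for $|U_{-t}u(t)|_2^2=|u(t)|_2^2$ gives
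\begin{equation}\label{mass}
d|u|_2^2=\big(2\langle u,a\rangle+\|\xi\|_{L^2}^2\big)\,dt+2\langle u,\xi\,dW\rangle .
\end{equation}

\begin{corollary}\label{cor-Str}
If $(p,q)$ is admissible, $s\ge1/p$ and \eqref{mild} holds, then
\[
\E\int_0^\tau|u|_{H^{s-1/p,q}}^p\,dt\le C\,\E\Big[|u(0)|_{H^s}^p+\Big(\int_0^\tau|a|_{H^s}\,dt\Big)^p+\Big(\int_0^\tau\|\xi\|_{H^s}^2\,dt\Big)^{p/2}\Big].
\]
\end{corollary}

\begin{proof}
We may suppose that the right-hand side is finite and that $a$ and $\xi$ vanish after $\tau$. Let $H=H^s$ and $[v]=|v|_{H^{s-1/p,q}}$. This seminorm is lower semicontinuous, being the supremum of $\langle v,(1-\Delta)^{(s-1/p)/2}\varphi\rangle$ over smooth $\varphi$ with $|\varphi|_{q/(q-1)}\le1$. With $N(t)=u(0)+\int_0^tU_{-t'}\xi\,dW$ we have
\[
[u(t)]\le[U_tN(t)]+\int_0^T[U_tU_{-t'}a(t')]\,dt',\qquad t\le\tau .
\]
The first term is estimated by \eqref{BGT}, Theorem \ref{thm-Str} and the Burkholder inequality in $H^s$. By Minkowski's inequality and \eqref{BGT}, the second has $L^p(0,T)$ norm at most $C\int_0^T|a|_{H^s}\,dt'$.
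\end{proof}

\section{The regularized equation}\label{sec-reg}

\subsection{Preliminaries}
For $\eps\in[0,1]$ let $P_\eps=e^{\eps\Delta}$. This operator is self-adjoint, commutes with $U_t$, and is a contraction of every $L^\rho$ and every $H^s$. For $\eps>0$ it maps $L^2$ boundedly into $H^3\subset L^\infty$. Since $|e^{-\eps x}-e^{-\eps'x}|\le(|\eps-\eps'|x)^{1/4}$ for $x\ge0$, we have
\begin{equation}\label{heat}
|(P_\eps-P_{\eps'})h|_2\le|\eps-\eps'|^{1/4}|h|_{H^{1/2}} .
\end{equation}
Consider the equation
\begin{equation}\label{Eeps}
dw=[i\Delta w+P_\eps b(w)]\,dt+P_\eps G(w)\,dW,\qquad w(0)=P_\eps u_0,
\end{equation}
which for $\eps=0$ is \eqref{Ito}.

\begin{definition}\label{def-sol}
Let $\tau$ be a bounded stopping time. A solution of \eqref{Eeps} on $[0,\tau]$ is an adapted process whose paths on $[0,\tau]$ are continuous in $L^2$ and bounded in $H^1$, and which satisfies the equation in the sense of \eqref{mild}. A global solution is a process that is a solution on every interval $[0,T]$.
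\end{definition}

The integrals make sense by \eqref{N2}. A local mild solution in the sense of \cite[Definition 4.2]{BM} is a solution on $[0,\tau_n\wedge T]$ for every $T$, where $(\tau_n)$ is a sequence of stopping times approximating its lifespan.

Until Theorem \ref{thm-main} we suppose that $u_0$ is $\mathcal F_0$-measurable and that $|u_0|_{H^1}\le R$ for some constant $R$. Constants may depend on $R$, $T$ and the exponents, but not on $\eps$.

\subsection{The $L^2$-norm and the Lyapunov function}

\begin{proposition}\label{prop-energy}
For each $\eps\in(0,1]$, equation \eqref{Eeps} has a global solution $w_\eps$ such that $\E\sup_{t\le T}|w_\eps(t)|_{H^1}^k\le C$ for all finite $k\ge1$ and $T>0$.
\end{proposition}

\begin{proof}
Put $S=P_{\eps/2}$. If $v$ solves
\begin{equation}\label{veq}
dv=[i\Delta v+Sb(Sv)]\,dt+SG(Sv)\,dW,\qquad v(0)=Su_0,
\end{equation}
then $w=Sv$ solves \eqref{Eeps}, and $|w|_{H^1}\le|v|_{H^1}$. So it suffices to construct and estimate $v$.

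\smallskip\noindent\textbf{Step 1: existence.}
By \eqref{N3} and \eqref{N4}, the maps $v\mapsto Sb(Sv)$ and $v\mapsto SG(Sv)$ are Lipschitz from the ball $\{|v|_2\le R+1\}$ of $L^2$ into $H^3$ and into the Hilbert--Schmidt operators $K\to H^3$, respectively. Compose them with the projection of $L^2$ onto this ball. The modified equation has globally Lipschitz coefficients on $H^3$, and hence a global solution $v$ that is continuous in $H^3$. Until $v$ leaves the ball, \eqref{mass} and \eqref{cancel} give
\[
d|v|_2^2=\big(\|SG(Sv)\|_{L^2}^2-\|G(Sv)\|_{L^2}^2\big)\,dt\le0 .
\]
Thus $|v|_2\le R$ at all times, and $v$ solves \eqref{veq}. As $v$ and the coefficients are continuous in $H^3$, equation \eqref{veq} holds as an ordinary It\^o differential in $H^1$.

\smallskip\noindent\textbf{Step 2: the energy.}
For $v\in H^1$ and $w=Sv$ let
\[
\Psi(v)=\frac12|\nabla v|_2^2+\int_MF(w),\qquad Q(v)=1+|v|_{H^1}^2+|w|_{\beta+1}^{\beta+1}.
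\]
There is a constant $c_0$, independent of $\eps$, such that
\begin{equation}\label{coer}
C^{-1}Q(v)\le\Psi(v)+c_0\le CQ(v)\qquad\text{if }|v|_2\le R .
\end{equation}
Indeed, $|F(z)|\le C(1+|z|)^{\beta+1}$ gives the upper bound. The lower bound is immediate in Case 1. In Case 2 it follows from $|w|_{\beta+1}^{\beta+1}\le CR^2|v|_{H^1}^{\beta-1}$ and $\beta-1<2$.

Since $S$ maps $H^1$ into $L^\infty$, the function $\Psi$ is of class $\mathcal C^2$ on $H^1$, with derivatives
\[
\Psi'(v)h=\langle\nabla v,\nabla h\rangle+\langle f(w),Sh\rangle,\qquad
\Psi''(v)(h,h)=|\nabla h|_2^2+\langle f'(w)Sh,Sh\rangle,
\]
which are uniformly continuous on bounded sets. Along the solution, $\zeta=-\Delta v+Sf(w)$ belongs to $H^1$, we have $\Psi'(v)h=\langle\zeta,h\rangle$, and the drift of \eqref{veq} is $-i\zeta+\frac12S(\mathfrak p\,m(w))$. As $\langle\zeta,i\zeta\rangle=0$, the It\^o formula gives, with $h_j=-iS(g(w)e_j)$,
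\begin{equation}\label{dPsi}
d\Psi(v)=\frac12\Big(\Psi'(v)S(\mathfrak p\,m(w))+\sum_j\Psi''(v)(h_j,h_j)\Big)dt+\sum_j\Psi'(v)h_j\,dW_j .
\end{equation}
Let $|e|_X\le1$ and let $h$ be $S(m(w)e)$ or $-iS(g(w)e)$. Then $|h|_{H^1}\le C|v|_{H^1}$ by \eqref{N1}, and $|Sh|_{\beta+1}\le C|w|_{\beta+1}$. By Young's inequality,
\[
|\Psi'(v)h|+|\Psi''(v)(h,h)|\le C|v|_{H^1}^2+C\int_M\Big((1+|w|)^\beta|Sh|+(1+|w|)^{\beta-1}|Sh|^2\Big)\le CQ(v).
\]
We insert this in \eqref{dPsi} and sum over $j$ by \eqref{trace}. In view of \eqref{coer}, the positive process $Y=\Psi(v)+c_0$ satisfies
\[
dY=Y\Big(\alpha\,dt+\sum_j\gamma_j\,dW_j\Big),\qquad |\alpha|+\sum_j\gamma_j^2\le C,\qquad Y(0)\le C .
\]
So on $[0,T]$ the process $Y$ is at most a constant times an exponential martingale with bounded coefficients. Doob's inequality gives $\E\sup_{t\le T}Y(t)^k\le C$ for every $k$, and $|v|_{H^1}^2\le CY$ by \eqref{coer}.
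\end{proof}

\section{Existence and uniqueness of a global solution}\label{sec-glob}

\subsection{Comparison of two solutions}

\begin{proposition}\label{prop-comp}
Let $\tau\le T$ be a stopping time. For $j=1,2$ let $w_j$ be a solution on $[0,\tau]$ of \eqref{Eeps} with $\eps=\eps_j\in[0,1]$, and suppose that $\E\sup_{t\le\tau}|w_j(t)|_{H^1}^k\le A_k<\infty$ for every $k\ge1$. Then for all $p\in(2,\infty)$ and $\delta,L>0$,
\begin{gather}
\E\int_0^\tau|w_j|_\infty^p\,dt\le C,\label{Linfty}\\
\PP\Big(\sup_{t\le\tau}|w_1(t)-w_2(t)|_2\ge\delta\Big)\le\frac CL+\frac{Ce^L}{\delta^2}\,|\eps_1-\eps_2|^{1/2}.\label{comp}
\end{gather}
The constants depend on the $A_k$ but not on $\eps_1,\eps_2,\delta,L$.
\end{proposition}

\begin{proof}
Let $(p,q)$ be admissible and $s=1-\frac1{2p}$. Then $s-\frac1p>\frac2q$, so $H^{s-1/p,q}\subset L^\infty$. Since $s<1$, Corollary \ref{cor-Str} and \eqref{N2} give \eqref{Linfty}.

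The difference $z=w_1-w_2$ satisfies $dz=(i\Delta z+a)\,dt+\xi\,dW$, where
\[
a=P_{\eps_1}\big(b(w_1)-b(w_2)\big)+(P_{\eps_1}-P_{\eps_2})b(w_2)
\]
and $\xi$ is the same expression with $G$ in place of $b$. Put
\[
\ell=\lambda(w_1)+\lambda(w_2)\ge1,\qquad \eta=|\eps_1-\eps_2|^{1/4}(1+|w_2|_{H^1})^\beta .
\]
By \eqref{N2}--\eqref{N4} and \eqref{heat} we have $|a|_2\le C(\ell|z|_2+\eta)$ and $\|\xi\|_{L^2}\le C(|z|_2+\eta)$. Hence
\[
2\langle z,a\rangle+\|\xi\|_{L^2}^2\le C_0\big(\ell|z|_2^2+\eta^2\big)
\]
for some constant $C_0$. Let $\Lambda(t)=C_0\int_0^t\ell\,dt'$, so that $\E\Lambda(\tau)\le C$ by \eqref{Linfty}. It follows from \eqref{mass} that for $t\le\tau$,
\[
e^{-\Lambda(t)}|z(t)|_2^2\le|z(0)|_2^2+C_0\int_0^t\eta^2\,dt'+2\int_0^te^{-\Lambda}\langle z,\xi\,dW\rangle .
\]
The last term is a martingale because of the moment bounds. Stop at $\tau_\delta=\tau\wedge\inf\{t:|z(t)|_2\ge\delta\}$ and take expectations. Using \eqref{heat} for $z(0)$, we obtain
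\[
\E\big(e^{-\Lambda(\tau_\delta)}|z(\tau_\delta)|_2^2\big)\le C|\eps_1-\eps_2|^{1/2}.
\]
On the event $\{\sup_{t\le\tau}|z(t)|_2\ge\delta,\ \Lambda(\tau)\le L\}$ the variable under the expectation is at least $e^{-L}\delta^2$. Since $\PP(\Lambda(\tau)>L)\le C/L$, this proves \eqref{comp}.
\end{proof}

\subsection{The global solution}

\begin{theorem}\label{thm-main}
Let Assumptions \ref{ass-W}, \ref{ass-g} and \ref{ass-f} hold, and let $u_0$ be an $\mathcal F_0$-measurable $H^1$-valued random variable. Then \eqref{NLS} has a global solution $u$, and any solution on a random interval $[0,\tau]$ coincides there with $u$ almost surely. For every admissible pair $(p,q)$, almost surely,
\[
u\in\mathcal C([0,\infty);H^1)\cap L^p_{\mathrm{loc}}([0,\infty);W^{1-1/p,q}),\qquad |u(t)|_2=|u_0|_2\ \text{ for all }t\ge0 .
\]
If $u_0$ is bounded in $H^1$, in particular if it is deterministic, then for every $T>0$,
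\begin{equation}\label{final}
\E\Big(\sup_{t\le T}|u(t)|_{H^1}^p+\int_0^T|u(t)|_{W^{1-1/p,q}}^p\,dt\Big)<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Omega_n=\{n-1\le|u_0|_{H^1}<n\}\in\mathcal F_0$. Since $b(0)=0$ and $G(0)=0$, a process $u$ is a solution with initial value $u_0$ if and only if each $1_{\Omega_n}u$ is a solution with initial value $1_{\Omega_n}u_0$. So we may suppose that $|u_0|_{H^1}\le R$. We shall use that the norms of $H^1$ and $L^\infty$ are lower semicontinuous on $L^2$.

\smallskip\noindent\textbf{Step 1: uniqueness.}
Let $u_1,u_2$ be solutions on $[0,\tau]$. For $n\ge R$ put
\[
\tau_n=\tau\wedge\inf\{t:|u_1(t)|_{H^1}\vee|u_2(t)|_{H^1}>n\}.
\]
By lower semicontinuity $\tau_n$ is a stopping time and both norms are at most $n$ on $[0,\tau_n]$. Apply \eqref{comp} on this interval with $\eps_1=\eps_2=0$ and let $L\to\infty$. We get $u_1=u_2$ on $[0,\tau_n]$. Almost surely $\tau_n=\tau$ for large $n$, and uniqueness follows.

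\smallskip\noindent\textbf{Step 2: existence.}
Apply \eqref{comp} to the solutions of Proposition \ref{prop-energy}, letting first $\eps_1,\eps_2\to0$ and then $L\to\infty$. This shows that $(w_\eps)$ is Cauchy in probability in $\mathcal C([0,T];L^2)$ for every $T$. Let $u$ be the limit, which is adapted. Along a subsequence the convergence is almost sure, so Proposition \ref{prop-energy}, \eqref{Linfty} and Fatou's lemma give
\begin{equation}\label{bounds}
\E\sup_{t\le T}|u(t)|_{H^1}^k+\E\int_0^T|u|_\infty^k\,dt<\infty\qquad\text{for every }k\ge1 .
\end{equation}
Put $D_\eps=\sup_{t\le T}\big(|w_\eps-u|_2+\eps^{1/4}(1+|u|_{H^1})^\beta\big)$, which tends to $0$ in probability. By \eqref{N2}--\eqref{N4} and \eqref{heat},
\begin{align*}
\int_0^T|P_\eps b(w_\eps)-b(u)|_2\,dt&\le CD_\eps\int_0^T\big(\lambda(w_\eps)+\lambda(u)\big)\,dt,\\
\int_0^T\|P_\eps G(w_\eps)-G(u)\|_{L^2}^2\,dt&\le CD_\eps^2 .
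\end{align*}
The integral on the right has bounded expectation by \eqref{Linfty} and \eqref{bounds}, so both left-hand sides tend to $0$ in probability. We can therefore pass to the limit in the form \eqref{mild} of equation \eqref{Eeps}, and $u$ is a global solution of \eqref{Ito}. Its $L^2$ norm is constant by \eqref{mass} and \eqref{cancel}.

\smallskip\noindent\textbf{Step 3: regularity.}
By \eqref{N2}, \eqref{N4} and \eqref{bounds}, the variables $\int_0^T|b(u)|_{H^1}\,dt$ and $\int_0^T\|G(u)\|_{H^1}^2\,dt$ have finite moments of all orders. Hence both integrals in \eqref{mild} are continuous in $H^1$, and so is $u$. Finally, \eqref{final} follows from \eqref{bounds}, Corollary \ref{cor-Str} with $s=1$, and the embedding $H^{1-1/p,q}\subset W^{1-1/p,q}$.
\end{proof}

\end{document}
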